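\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bK}{\mathbf{K}}
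\newcommand{\KMM}{K^{\mathrm{MM}}}
\newcommand{\EP}{\widetilde{E}\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\ETHH}{ETHH}
\DeclareMathOperator{\eTHH}{eTHH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title[Stable equivariant $K$-theory]{Stable equivariant $K$-theory and the Dennis trace for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Dundas and McCarthy, the Dennis trace identifies stable $K$-theory with topological Hochschild homology. Equivariant Dennis traces have recently been studied for finite groups. We construct one for every compact Lie group $G$ and every ring $G$-spectrum, and determine exactly the universes on which it can be indexed without changing the $K$-groups. We then prove that it identifies the stabilization of equivariant algebraic $K$-theory with respect to representation spheres with equivariant topological Hochschild homology, as a genuine $G$-spectrum and with no connectivity hypotheses. The higher multilinear derivatives follow. Finally, for $G$ finite and $k$ a commutative ring $G$-spectrum, we show that the $K$-theory of Malkiewich--Merling has a trace to equivariant topological Hochschild homology on all $k$-algebras if and only if the Tate spectrum of $k$ vanishes.
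\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many computations in algebraic $K$-theory pass through the Dennis trace $K(R)\to\THH(R)$ and its refinements. A theorem of Dundas and McCarthy \cite{DM} explains why this map sees so much. Let $M$ be an $R$-bimodule, and write $\widetilde K(R\oplus M)$ for the $K$-theory of the split square-zero extension relative to that of $R$. Then the trace induces an equivalence
\[
 \colim_n\,\Omega^n\widetilde K(R\oplus\Sigma^nM)\simeq\Sigma\THH(R;M).
\]
The left side is called stable $K$-theory. Thus $\THH$ is the derivative of $K$-theory, and this is the starting point for the comparison with topological cyclic homology in \cite{DGM}.

A ring $G$-spectrum $R$ has two kinds of equivariant algebraic $K$-theory. The first, which we denote by $\KMM_G(R)$, was defined for finite groups by Merling and Malkiewich--Merling \cite{Merling,MM}. It is built from perfect modules over the underlying ring spectrum with a semilinear group action. The second, in the spirit of \cite{Barwick,BGS}, is built from the categories $\Perf_H(R)$ of compact $R$-modules in genuine $H$-spectra. It makes sense for every compact Lie group: there is a $G$-spectrum $\KK_G(R)$, indexed on the trivial universe, with
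\[
 \KK_G(R)^H=K(\Perf_H(R))
\]
for all closed subgroups $H\le G$.

For finite groups, Chan, Gerhardt, and Klang \cite{CGK} introduced equivariant topological Hochschild homology $\ETHH(R)$, whose underlying $G$-spectrum is the cyclic bar construction of $R$. Computations appear in \cite{CGKW}. The main theorem of \cite{CGK} is a trace from $\KMM_G(R)$ to the cyclic bar construction, indexed on the trivial universe. The authors raise the question of a genuine refinement, and show that their construction does not supply one. Hilman and Ramzi \cite{HR} later constructed, again for finite groups, a genuine trace out of the second kind of $K$-theory, compatible with multiplicative norms.

In this paper we remove the finiteness assumption on $G$, and we prove that the resulting trace is the derivative of equivariant $K$-theory. We begin with existence, in the largest possible range of universes. Write $H_0$ for the identity component of $H$.

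\begin{thm}[Theorems \ref{thm:trace}, \ref{thm:deloop}, and \ref{thm:sharp}]\label{intro:trace}
Let $G$ be a compact Lie group, $R$ a ring $G$-spectrum, and $\cU$ a $G$-universe.
\begin{enumerate}
\item The Dennis trace refines to a natural map $\tr\colon\KK_G(R)\to\ETHH(R)$ of $G$-spectra indexed on the trivial universe.
\item This map factors naturally as
\[
 \KK_G(R)\longrightarrow\bK^{\cU}_G(R)\xrightarrow{\ \tr\ }\ETHH(R),
\]
where the second map is a map of $G$-spectra indexed on $\cU$, and the first is an equivalence on $H$-fixed points whenever $H_0$ acts trivially on $\cU$.
\item If $H_0$ acts nontrivially on $\cU$, then $\tr\colon\KK_H(\bS)\to\ETHH(\bS)$ does not underlie a map to $\ETHH(\bS)$ from any $H$-spectrum indexed on $\cU$.
\end{enumerate}
\end{thm}

When $\cU$ is complete we write $\bK_G(R)$. This is a genuine $G$-spectrum with a genuine trace, and $\bK_G(R)^H\simeq K(\Perf_H(R))$ for every finite subgroup $H$. For connected $H$, the spectrum $K(\Perf_H(R))$ appears instead as the geometric fixed points (Lemma \ref{lem:geomK}).

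Our main result is an equivariant Dundas--McCarthy theorem. To our knowledge it is new for every nontrivial group, finite or not.

\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
Let $G$ be a compact Lie group, $R$ any ring $G$-spectrum, and $M$ any $R$-bimodule. The trace induces an equivalence of genuine $G$-spectra
\[
 \colim_V\,S^{-V}\wedge\widetilde\bK_G(R\oplus\Sigma^VM)\simeq\Sigma\ETHH(R;M),
\]
where $V$ runs through the finite dimensional subrepresentations of a complete universe. For every closed $H\le G$ it also induces an equivalence
\[
 \colim_V\,\bigl(\Omega^V\widetilde\KK_G(R\oplus\Sigma^VM)\bigr)^H\simeq\Sigma\ETHH(R;M)^H.
\]
\end{thm}

The second formula involves only the spectra $K(\Perf_H(-))$ and their restriction maps. So although $\KK_G$ need not have the deloopings that $\ETHH$ has, it determines $\ETHH$. It follows that $\Sigma\ETHH(R;-)$ is the universal target, among functors of bimodules that commute with representation spheres, for a map out of relative equivariant $K$-theory (Corollary \ref{cor:universal}). We also obtain all the higher derivatives.

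\begin{cor}[Corollary \ref{cor:higher}]
The $n$th cross effect of $M\mapsto\bK_G(R\oplus M)$, stabilized with respect to representation spheres in each variable, is the genuine $G$-spectrum
\[
 \bigvee_{\sigma\in\Sigma_{n-1}}\Sigma^n\ETHH(R;M_{\sigma(1)}\wedge_R\dots\wedge_RM_{\sigma(n-1)}\wedge_RM_n).
\]
\end{cor}

Finally we return to $\KMM_G$, and answer the question from \cite{CGK} over every commutative base.

\begin{thm}[Theorem \ref{thm:MM}]\label{intro:MM}
Let $G$ be finite and let $k$ be a commutative ring $G$-spectrum. The Dennis trace refines to a map of genuine $G$-spectra $\KMM_G(A)\to\ETHH(A)$ for all $k$-algebras $A$ if and only if $k^{tG}=0$. In that case the refinement can be chosen naturally.
\end{thm}

The obstruction is already visible on $\pi_1^G$. As a result, \cite[Theorem 1.3]{CGK} does not hold for all $R$ when equivalences are detected on fixed points, as is the convention there; see Example \ref{ex:counter}. This is why Theorem \ref{intro:trace} uses $\KK_G$ as its source. One can instead keep the fixed points of $\KMM_G(R)$ and enlarge the target, and then a genuine trace always exists (Proposition \ref{prop:borel}).

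The closest earlier work is \cite{HR}. For finite groups, the existence of a genuine trace as in Theorem \ref{intro:trace} is due to Hilman and Ramzi. We take from them the description of equivariant $\THH$ through the categorical traces of Hoyois--Scherotzke--Sibilla \cite{HSS}, and its compatibility with geometric fixed points. Our delooping follows the method of Segal and Shimakawa \cite{Shimakawa}; for its use and its limits over compact Lie groups, compare \cite[Section 6.3]{Schwede} and \cite{Blumberg}. Stabilization of functors by representation spheres is studied for finite groups by Dotto--Moi \cite{DottoMoi}. Theorem \ref{intro:main} has analogues in Real $K$-theory \cite{Dotto} and in motivic homotopy theory \cite{Motivic}. Its proof uses the nonequivariant theorem in the general form of \cite{Raskin,HNS}. We do not treat norms, the circle action on $\ETHH$, or the symmetric group actions on the higher derivatives.

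\subsection{Organization}
Section \ref{sec:background} collects what we need about equivariant spectra, parametrized categories, and categorical traces. In Section \ref{sec:ETHH} we compare $\ETHH$ with the ordinary $\THH$ of a category of equivariant modules. We construct and deloop the trace in Section \ref{sec:trace}. Section \ref{sec:stable} contains the proof of Theorem \ref{intro:main} and its applications, and Section \ref{sec:MM} concerns $\KMM_G$.

\section{Background}\label{sec:background}

Categories are $\infty$-categories, all constructions are derived, and $K$ denotes connective algebraic $K$-theory. We write $\cC^\omega$ for the compact objects of $\cC$. The group $G$ is compact Lie, and subgroups are closed.

\subsection{Equivariant homotopy theory}
Our reference is \cite{LMS}. Let $\cO_G$ be the orbit category, and let $\cS^G$ and $\cS^G_*$ be the categories of $G$-spaces and based $G$-spaces. Fix a complete universe $\cV$, and regard every universe as contained in it. Each representation of a subgroup $H$ embeds in the restriction of a representation of $G$, so $\cV$ is also a complete $H$-universe.

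The category $\Sp^G$ of genuine $G$-spectra is obtained from $\cS^G_*$ by inverting the representation spheres among presentably symmetric monoidal categories \cite[Appendix C]{GM}. With the preceding remark, this gives
\begin{equation}\label{eq:basechange}
 \cS^J\otimes_{\cS^H}\Sp^H\simeq\Sp^J\qquad(J\le H).
\end{equation}
A ring $G$-spectrum is an associative algebra in $\Sp^G$.

We call $G$-spectra indexed on the trivial universe \emph{naive}. They form the category $\Fun(\cO_G^{\op},\Sp)$, and they are the ``spectra with $G$-action'' of \cite{CGK}. We write $i_!\dashv i^*$ for change of universe between naive $G$-spectra and $G$-spectra indexed on a universe $\cU$, which is $\cV$ unless we say otherwise.

The geometric fixed point functors $\Phi^H$ jointly detect equivalences in $\Sp^G$. For naive $Y$ we have $\Phi^Hi_!Y\simeq Y^H$, and the counit $i_!i^*X\to X$ induces the canonical map $X^H\to\Phi^HX$. The functor $\Phi^H\colon\Sp^H\to\Sp$ is symmetric monoidal, and it identifies $\Sp$ with the modules over the idempotent algebra
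\[
 \EP_H=S^{\cV-\cV^H}.
\]
The restriction of $\EP_H$ to any proper subgroup is contractible. An object $M$ of an $\Sp^H$-module is \emph{concentrated at $H$} if $M\to\EP_H\wedge M$ is an equivalence.

For each universe $\cU$ choose an exhaustive sequence $0=U_0\subset U_1\subset\cdots$ of finite dimensional subrepresentations; for $\cV$ we write $V_n$. Naive $G$-spectra $Y_n$ with maps $S^{U_{n+1}-U_n}\wedge Y_n\to Y_{n+1}$ determine a $G$-spectrum indexed on $\cU$, and the usual spectrification formula reads
\begin{equation}\label{eq:spectrify}
 i^*\Bigl(\colim_n\,S^{-U_n}\wedge i_!Y_n\Bigr)\simeq\colim_n\,\Omega^{U_n}Y_n.
\end{equation}
Indeed, $i^*$ of the $n$th term is $\colim_{m\ge n}\Omega^{U_m}(S^{U_m-U_n}\wedge Y_n)$, and the diagonal $m=n$ is cofinal.

\subsection{$G$-categories}
A \emph{$G$-category} is a functor from $\cO_G^{\op}$ to categories, and a \emph{$G$-functor} is a natural transformation. For instance, there are $G$-categories whose values at $G/H$ are finite $H$-sets, finite based $H$-sets, based $H$-spaces, naive $H$-spectra, and genuine $H$-spectra. A $G$-functor $L$ from $\cD$ to naive spectra is the same as a functor to $\Sp$ from the total category of the cocartesian fibration classified by $\cD$, namely $(G/H,d)\mapsto L(d)^H$ \cite[Section 7]{BDGNS}.

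A $G$-category extends, by taking limits, from orbits to all $G$-spaces. Suppose that the restriction functors have left adjoints satisfying base change, as they do for spaces, spectra, and modules; see \cite{MW}. Then in the pointed case $X_+\wedge d=p_!p^*d$, where $p\colon X\to*$, and the mate $p_!L\to Lp_!$ gives a map $X_+\wedge L(d)\to L(X_+\wedge d)$. If $L$ is \emph{reduced}, meaning that it preserves zero objects, we obtain \emph{assembly maps}
\[
 X\wedge L(d)\longrightarrow L(X\wedge d)
\]
for based $X$. They are associative, natural in $X$, $d$, and $L$, and compatible with restriction to subgroups. When the action on $X$ is trivial they are the ordinary assembly maps. The same construction gives maps $S_+\wedge L(*)\to L(S)$ for a $G$-functor $L$ from finite sets to spectra.

We use the identification of genuine spectra for a finite group with equivariant commutative monoids in naive spectra, in the following form.

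\begin{thm}[{\cite[Sections 6--7 and Appendix A]{Nardin}}]\label{thm:recognition}
Let $\pi$ be a finite group, and let $\Gamma$ be a reduced $\pi$-functor from finite based sets to naive spectra which preserves finite wedges. Suppose that for all $J'\le J\le\pi$ and all finite based $J'$-sets $S$, restriction followed by the collapse map gives an equivalence
\[
 \Gamma(J_+\wedge_{J'}S)^J\to\Gamma(J_+\wedge_{J'}S)^{J'}\to\Gamma(S)^{J'}.
\]
Then there is a genuine $\pi$-spectrum $E$ and an equivalence of $\pi$-functors $\Gamma(S)\simeq i^*(S\wedge E)$.
\end{thm}

\subsection{Traces of linear categories}
Call a stable presentably symmetric monoidal category $\cE$ \emph{rigid} if it is compactly generated and its compact and dualizable objects agree. Each $\Sp^H$ is rigid. By an \emph{$\cE$-linear category} we mean a compactly generated $\cE$-module in presentable categories. Linear functors are understood to preserve colimits.

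A \emph{triple} $(\cE,\cC,M)$ consists of a rigid $\cE$, an $\cE$-linear category $\cC$, and an $\cE$-linear endofunctor $M$ of $\cC$. A morphism $(u,f,\alpha)$ from it to $(\cE',\cC',M')$ consists of a colimit-preserving symmetric monoidal functor $u\colon\cE\to\cE'$, an $\cE$-linear functor $f\colon\cC\to\cC'$ which preserves compact objects, and an $\cE$-linear transformation $\alpha\colon fM\to M'f$. Triples form a cocartesian fibration over rigid categories. Its cocartesian morphisms are the base changes $\cC\to\cE'\otimes_\cE\cC$.

\begin{prop}[{\cite[Sections 2 and 4]{HSS}, \cite[Section 4.4]{CCRY}}]\label{prop:HSS}
In a triple $(\cE,\cC,M)$, the $\cE$-module $\cC$ is dualizable. The trace $\Tr_\cE(\cC;M)\in\cE$ has the following properties.
\begin{enumerate}
\item It preserves colimits in $M$, and takes finite products of pairs $(\cC,M)$ to sums.
\item A morphism of triples induces, functorially, a map $u\Tr_\cE(\cC;M)\to\Tr_{\cE'}(\cC';M')$. This is an equivalence for a base change. If $u=\id$ and $f^R$ is the right adjoint of $f$, it is the composite
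\[
 \Tr(M)\to\Tr(f^RfM)\xrightarrow{\alpha}\Tr(f^RM'f)\simeq\Tr(M'ff^R)\to\Tr(M').
\]
\item If $R$ is an algebra in $\cE$ and $M$ is a bimodule, then $\Tr_\cE(\Mod_R(\cE);-\otimes_RM)$ is the cyclic bar construction $R\otimes_{R\otimes R^{\op}}M$.
\end{enumerate}
\end{prop}

The functoriality in $\cE$ is the naturality of the trace functor of \cite{HSS} in the ambient symmetric monoidal $(\infty,2)$-category. We write $\THH(\cC;M)=\Tr_{\Sp}(\cC;M)$, and we omit $M$ when it is the identity.

\subsection{The Dundas--McCarthy theorem}
For a triple $(\Sp,\cC,M)$, let $\End(\cC;M)$ be the stable category of pairs $(x,a)$ with $x\in\cC^\omega$ and $a\colon x\to Mx$. Let $\widetilde K(\cC;M)$ be the cofiber of the map $K(\cC^\omega)\to K(\End(\cC;M))$ induced by $x\mapsto(x,0)$. For a reduced functor $L$ from a stable category to spectra, put $P_1L(M)=\colim_n\Omega^nL(\Sigma^nM)$.

\begin{thm}[{\cite{HNS}; see also \cite[Theorem 3.10.1]{Raskin}}]\label{thm:DM}
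There is a map $\widetilde K(\cC;M)\to\THH(\cC;M)$, natural in the pair $(\cC,M)$, which induces an equivalence $P_1\widetilde K(\cC;-)\simeq\THH(\cC;-)$ for every compactly generated stable category $\cC$.
\end{thm}

The Dennis trace is the composite $K(\cC^\omega)\to\widetilde K(\cC;\id)\to\THH(\cC)$, where the first map is induced by $x\mapsto(x,\id_x)$.

\section{Equivariant topological Hochschild homology of linear categories}\label{sec:ETHH}

An $\Sp^G$-linear category has a trace relative to $\Sp^G$ and another relative to $\Sp$. In this section we compare them. For $H\le G$ write $\cC_H=\Sp^H\otimes_{\Sp^G}\cC$. We use the same letter for an endofunctor of $\cC$ and its base change to $\cC_H$.

\begin{defn}
For a triple $(\Sp^G,\cC,M)$, let $\ETHH(\cC;M)=\Tr_{\Sp^G}(\cC;M)$. If $\cC=\Mod_R(\Sp^G)$ and $M$ is an $R$-bimodule, we write $\ETHH(R;M)$.
\end{defn}

By Proposition \ref{prop:HSS}, the restriction of $\ETHH(\cC;M)$ to $H$ is $\ETHH(\cC_H;M)$, and $\ETHH(R)$ is the cyclic bar construction of $R$. For finite $G$ it is therefore the underlying genuine $G$-spectrum of the construction in \cite{CGK}. If $\cC=\Mod_R(\Sp^G)$, then $\cC_H=\Mod_R(\Sp^H)$ and $\cC_H^\omega=\Perf_H(R)$.

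Forgetting the linear structure is right adjoint to the inclusion of the triples over $\Sp$ into all triples. The counit is a natural morphism $(\Sp,\cC,M)\to(\cE,\cC,M)$, which induces a natural map $\THH(\cC;M)\to\map_\cE(1,\Tr_\cE(\cC;M))$. In particular we obtain maps
\begin{equation}\label{eq:tau}
 \tau\colon\THH(\cC_H;M)\longrightarrow\ETHH(\cC;M)^H,
\end{equation}
natural in $G/H\in\cO_G^{\op}$ and in the pair $(\cC_H,M)$.

Let $(\Sp,\Phi^H\cC,\Phi^HM)$ be the base change of $(\Sp^H,\cC_H,M)$ along $\Phi^H$, and let $q\colon\cC_H\to\Phi^H\cC$ be the resulting functor. For modules over $R$, this is the geometric fixed point functor to modules over $\Phi^HR$.

\begin{prop}\label{prop:geom}
There is a natural equivalence $\Phi^H\ETHH(\cC;M)\simeq\THH(\Phi^H\cC;\Phi^HM)$, under which the composite
\[
 \THH(\cC_H;M)\xrightarrow{\tau}\ETHH(\cC;M)^H\to\Phi^H\ETHH(\cC;M)
\]
is the map induced by $q$. This composite is an equivalence for every $\Sp^H$-linear endofunctor $M$ of $\cC_H$ which is concentrated at $H$.
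\end{prop}

\begin{proof}
The first two assertions follow by applying Proposition \ref{prop:HSS}(2) to
\[
 (\Sp,\cC_H,M)\to(\Sp^H,\cC_H,M)\to(\Sp,\Phi^H\cC,\Phi^HM).
\]
The second morphism is a base change, and the composite is $(\id,q,\alpha)$ with $\alpha$ invertible.

Now $\Phi^H\cC$ is the category of $\EP_H$-modules in $\cC_H$. Thus the counit $qq^R\to\id$ is an equivalence, and the unit $\id\to q^Rq$ is the map $\id\to\EP_H\wedge-$. If $M$ is concentrated at $H$, then $M\to q^RqM$ is an equivalence as well. Every map in the composite displayed in Proposition \ref{prop:HSS}(2) is then an equivalence.
\end{proof}

\section{A Dennis trace for compact Lie groups}\label{sec:trace}

In this section we prove Theorem \ref{intro:trace}. We work with an arbitrary $\Sp^G$-linear category $\cC$, and write $R$ in place of $\cC$ when $\cC=\Mod_R(\Sp^G)$. Naturality in $\cC$ refers to linear functors that preserve compact objects. All of our constructions will be $G$-functors of $\cC$.

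\begin{defn}
Let $\KK_G(\cC)$ be the naive $G$-spectrum $G/H\mapsto K(\cC_H^\omega)$.
\end{defn}

\begin{thm}\label{thm:trace}
There is a natural map $\tr\colon\KK_G(\cC)\to i^*\ETHH(\cC)$ such that, for each $H$, the induced map
\[
 K(\cC_H^\omega)\to\Phi^H\ETHH(\cC)\simeq\THH(\Phi^H\cC)
\]
is $K(q)$ followed by the Dennis trace of $\Phi^H\cC$. In particular, on underlying spectra it is the Dennis trace.
\end{thm}

\begin{proof}
On $H$-fixed points, compose the Dennis trace $K(\cC_H^\omega)\to\THH(\cC_H)$ with \eqref{eq:tau}. Both maps are natural in $G/H$ and $\cC$. The stated property follows from Proposition \ref{prop:geom} and the naturality of the Dennis trace.
\end{proof}

\subsection{Delooping the trace}
For an $\Sp^H$-linear category $\cC$ and a finite $H$-set $S$, put
\[
 \cC[S]=\cS^H_{/S}\otimes_{\cS^H}\cC.
\]
This construction commutes with restriction to subgroups and takes disjoint unions to products. Let $J\le H$ have finite index and let $S$ be a finite $J$-set. Restricting to $J$ and taking the part over $S$ gives an equivalence $\cS^H_{/H\times_JS}\simeq\cS^J_{/S}$. By \eqref{eq:basechange}, it induces an equivalence
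\begin{equation}\label{eq:induction}
 \cC[H\times_JS]\simeq\cC_J[S].
\end{equation}
Hence $\cC[H/J]\simeq\cC_J$, and every $\cC[S]$ is compactly generated. A map $S\to S'$ acts on slice categories by postcomposition. This functor is $\cS^H$-linear and has a linear colimit-preserving right adjoint, so $\cC[S]\to\cC[S']$ preserves compact objects. We have thus defined a $G$-functor of the pair $(\cC,S)$.

\begin{lem}\label{lem:finitesets}
The assembly map $S_+\wedge\ETHH(\cC)\to\ETHH(\cC[S])$ is an equivalence.
\end{lem}

\begin{proof}
Since the map is compatible with restriction, it suffices to show that for each $H$ and each finite $H$-set $S$ it is an equivalence on $\Phi^H$. Both sides take disjoint unions to wedges, so let $S=H/J$. If $J=H$, the map is the identity. Otherwise $\Phi^H$ of the source vanishes. So does $\Phi^H$ of the target, by Proposition \ref{prop:geom}, because $\EP_H$ acts as zero on $\cC[H/J]\simeq\cC_J$.
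\end{proof}

For a finite based $H$-set $S$, let
\[
 \Gamma_\cC(S)=\cofib\bigl(\KK_H(\cC[*])\to\KK_H(\cC[S])\bigr).
\]
Then $\Gamma_\cC$ is reduced, preserves wedges, and satisfies $\Gamma_\cC(S_+)\simeq\KK_H(\cC[S])$. Theorem \ref{thm:trace} and Lemma \ref{lem:finitesets} give a map of $G$-functors $\Gamma_\cC(S)\to i^*(S\wedge\ETHH(\cC))$.

Extend $\Gamma_\cC$ to all based spaces by left Kan extension on total categories. A left Kan extension along a map of cocartesian fibrations is computed fiberwise, since the inclusion of the fiberwise comma category is a right adjoint and hence cofinal. Thus for a based $H$-space $X$,
\begin{equation}\label{eq:Kan}
 \Gamma_\cC(X)^H=\colim_{S\to X}\Gamma_\cC(S)^H,
\end{equation}
where $S$ runs over finite based $H$-sets. The values on finite sets are unchanged. By the universal property of the Kan extension, the trace extends to a map of $G$-functors
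\begin{equation}\label{eq:extended}
 \Gamma_\cC(X)\longrightarrow i^*(X\wedge\ETHH(\cC)).
\end{equation}

\begin{defn}
For a $G$-universe $\cU$, let $\bK_G^\cU(\cC)$ be the $G$-spectrum indexed on $\cU$ given by
\[
 \bK^\cU_G(\cC)=\colim_n\,S^{-U_n}\wedge i_!\Gamma_\cC(S^{U_n}),
\]
where the colimit is formed along the assembly maps. Put $\bK_G=\bK_G^\cV$.
\end{defn}

The term $n=0$ gives a map $\KK_G(\cC)\to i^*\bK^\cU_G(\cC)$.

\begin{thm}\label{thm:deloop}
The trace extends naturally to a map $\bK^\cU_G(\cC)\to\ETHH(\cC)$ of $G$-spectra indexed on $\cU$. If $H_0$ acts trivially on $\cU$, then $K(\cC_H^\omega)\to\bK^\cU_G(\cC)^H$ is an equivalence.
\end{thm}

\begin{proof}
The map \eqref{eq:extended} commutes with assembly maps. Its adjoints at $X=S^{U_n}$ are therefore compatible maps $S^{-U_n}\wedge i_!\Gamma_\cC(S^{U_n})\to\ETHH(\cC)$, and they define the extension.

For the second assertion let $\pi=H/H_0$, and identify $\cO_\pi$ with the category of finite $H$-orbits. If $H_0\le J\le H$, then finite $J$-sets are the same as finite $J/H_0$-sets. So $\Gamma_\cC$ restricts to a $\pi$-functor $\Gamma'$ from based $\pi$-spaces to naive $\pi$-spectra, and by \eqref{eq:Kan} this functor is left Kan extended from finite based sets.

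On finite based sets, $\Gamma'$ satisfies the hypotheses of Theorem \ref{thm:recognition}: the map displayed there is obtained by applying $K$-theory to an equivalence of the form \eqref{eq:induction}. Hence $\Gamma'(S)\simeq i^*(S\wedge E)$ for a genuine $\pi$-spectrum $E$. For a finite group, based spaces are freely generated under sifted colimits by finite based sets. The functor $X\mapsto i^*(X\wedge E)$ preserves sifted colimits, so it too is left Kan extended from finite based sets. We conclude that $\Gamma'(X)\simeq i^*(X\wedge E)$ as $\pi$-functors of $X$.

If $H_0$ acts trivially on $\cU$, then each $S^{U_n}$ is a $\pi$-space. The map from $\Gamma_\cC(S^0)^H$ to $(\Omega^{U_n}\Gamma_\cC(S^{U_n}))^H$ is then identified with the equivalence $E^\pi\to(\Omega^{U_n}(S^{U_n}\wedge E))^\pi$. Now apply \eqref{eq:spectrify}.
\end{proof}

For the remaining subgroups we have information about geometric fixed points.

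\begin{lem}\label{lem:geomK}
Let $\cC\to\cD$ be a functor of $\Sp^H$-linear categories which preserves compact objects. Suppose that $K(\cC_J^\omega)\to K(\cD_J^\omega)$ is an equivalence for every proper subgroup $J<H$ of finite index. Then the natural map
\[
 \cofib\bigl(K(\cC^\omega)\to K(\cD^\omega)\bigr)\longrightarrow\Phi^H\cofib\bigl(\bK_H(\cC)\to\bK_H(\cD)\bigr)
\]
is an equivalence. In particular, if $H$ is connected then $\Phi^H\bK_H(\cD)\simeq K(\cD^\omega)$.
\end{lem}

\begin{proof}
Let $\Gamma=\cofib(\Gamma_\cC\to\Gamma_\cD)$. By hypothesis $\Gamma(H/J_+)^H=0$ for proper $J$ of finite index. So the assembly map $X^H\wedge\Gamma(S^0)^H\to\Gamma(X)^H$ is an equivalence when $X$ is a finite based $H$-set. Both sides are left Kan extended from finite based $H$-sets, the left side because $X^H$ is corepresented by $S^0$. The map is therefore an equivalence for all $X$. Hence every map in the sequence defining
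\[
 \Phi^H\cofib\bigl(\bK_H(\cC)\to\bK_H(\cD)\bigr)=\colim_n\,S^{-V_n^H}\wedge\Gamma(S^{V_n})^H
\]
is an equivalence. For the last statement take $\cC=0$.
\end{proof}

\subsection{An obstruction in positive dimension}
We now show that the condition on $\cU$ in Theorem \ref{thm:deloop} is not an artifact of the construction. Let $T$ be the circle group.

\begin{lem}\label{lem:torsion}
The group $K_1((\Sp^T)^\omega)$ is a torsion group.
\end{lem}

\begin{proof}
Let $\cA_n$ be the thick subcategory generated by the orbits $T/C_j$ with $j\le n$, and let $\cA_\infty$ be the union of these. The Verdier quotient $\cA_n/\cA_{n-1}$ is generated by $T/C_n$. The localization of $\Sp^T$ away from $\cA_{n-1}$ is smashing with $\widetilde E\mathcal F$, where $\mathcal F=\{C_j: j<n\}$, and $\widetilde E\mathcal F$ restricts on $C_n$ to $\EP_{C_n}$. So the endomorphism spectrum of the generator is
\[
 \Phi^{C_n}\Sigma^\infty(T/C_n)_+\simeq\Sigma^\infty S^1_+.
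\]
Likewise $(\Sp^T)^\omega/\cA_\infty$ has a generator with endomorphism spectrum $\Phi^T\bS=\bS$.

These ring spectra are connective with $\pi_0\cong\Z$. Each quotient therefore has $K_1\cong K_1(\Z)=\Z/2$. The claim follows from the localization sequences and the compatibility of $K$-theory with filtered colimits.
\end{proof}

\begin{thm}\label{thm:sharp}
Suppose that $H_0$ acts nontrivially on $\cU$. There is no $H$-spectrum $Y$ indexed on $\cU$ with a map $Y\to\ETHH(\bS)=\bS$ whose underlying map of naive $H$-spectra is $\tr\colon\KK_H(\bS)\to i^*\bS$.
\end{thm}

\begin{proof}
The group $H_0$ is generated by circle subgroups, so some circle $T\le H$ acts nontrivially on $\cU$. Then $\cU$ contains a two dimensional irreducible representation $\lambda$ of $T$, with kernel $C_m$ say. The Pontryagin--Thom collapse onto its unit circle $T/C_m$ gives a $T$-map
\[
 S^1\wedge S^\lambda\to S^2\wedge(T/C_m)_+\cong S^\lambda\wedge(T/C_m)_+\to S^\lambda,
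\]
and hence a class $\theta$ in $\pi_1^T$ of the sphere spectrum indexed on $\cU$. The image of $\theta$ in the genuine group $\pi_1^T\bS$ is the dimension-shifting transfer of $1\in\pi_0^{C_m}\bS$. Under the tom Dieck splitting \cite[Chapter V]{LMS} it generates the summand $\pi_1(\Sigma\,\Sigma^\infty B(T/C_m)_+)\cong\Z$.

Suppose that $Y$ exists. The trace takes $[\bS]\in\pi_0^TY=K_0((\Sp^T)^\omega)$ to $1$, by naturality for the morphism of triples $(\Sp,\Sp,\id)\to(\Sp^T,\Sp^T,\id)$. It therefore takes $\theta\cdot[\bS]\in\pi_1^TY=K_1((\Sp^T)^\omega)$ to an element of infinite order. This contradicts Lemma \ref{lem:torsion}.
\end{proof}

\section{Stable equivariant $K$-theory}\label{sec:stable}

We now prove Theorem \ref{intro:main}. On $H$-geometric fixed points, stabilization separates into two operations. The $H$-trivial part of the universe takes an ordinary derivative, which is computed by Theorem \ref{thm:DM}. The rest of the universe concentrates the bimodule at $H$, so that Proposition \ref{prop:geom} applies.

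\subsection{Stabilization of $G$-functors}
Fix a ring $G$-spectrum $R$. The $R$-bimodules in $\Sp^H$, as $H$ varies, form a $G$-category. Let $L$ be a reduced $G$-functor from bimodules to genuine spectra. We write $\Phi^HL$ for the ordinary functor $M\mapsto\Phi^H(L(M))$ on $R$-bimodules in $\Sp^H$.

\begin{defn}
We call $L$ \emph{stable} if the assembly maps $S^V\wedge L(M)\to L(\Sigma^VM)$ are equivalences for all representations $V$ of $G$. The \emph{stabilization} of $L$ is the $G$-functor
\[
 PL(M)=\colim_n\,S^{-V_n}\wedge L(\Sigma^{V_n}M).
\]
\end{defn}

If $L$ is stable, then $L\to PL$ is an equivalence.

\begin{prop}\label{prop:stabilize}
\leavevmode
\begin{enumerate}
\item If every $\Phi^HL$ preserves colimits and inverts the maps $M\to\EP_H\wedge M$, then $L$ is stable. In particular $\ETHH(R;-)$ is stable.
\item If $\Phi^HL$ preserves filtered colimits, there is an equivalence, natural in $L$,
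\[
 \Phi^HPL(M)\simeq P_1(\Phi^HL)(\EP_H\wedge M).
\]
\end{enumerate}
\end{prop}

\begin{proof}
By naturality of assembly for the $H$-map $S^{V^H}\to S^V$, the geometric fixed points of the assembly map for $S^V$ are the composite
\begin{equation}\label{eq:assembly}
 S^{V^H}\wedge\Phi^HL(M)\to\Phi^HL(S^{V^H}\wedge M)\to\Phi^HL(S^V\wedge M),
\end{equation}
where the first map is the ordinary assembly map of $\Phi^HL$. Under the hypotheses of (1) the first map is an equivalence. So is the second, since $S^{V^H}\to S^V$ becomes an equivalence after smashing with $\EP_H$. The functor $\ETHH(R;-)$ satisfies these hypotheses by Proposition \ref{prop:geom}.

For (2), write $V_n=V_n^H\oplus W_n$. Consider the double sequence
\[
 (m,n)\longmapsto S^{-V_m^H}\wedge\Phi^HL\bigl(S^{V_m^H}\wedge S^{W_n}\wedge M\bigr),
\]
with ordinary assembly maps in the $m$ direction and the inclusions $W_n\subset W_{n+1}$ in the $n$ direction. By \eqref{eq:assembly}, its diagonal is the sequence whose colimit is $\Phi^HPL(M)$. Take the colimit over $n$ first, using $\colim_nS^{W_n}=\EP_H$. Since $\dim V_m^H\to\infty$, the remaining colimit over $m$ is $P_1(\Phi^HL)(\EP_H\wedge M)$.
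\end{proof}

\subsection{Square-zero extensions}
Let $R$ be an algebra in a rigid category $\cE$, let $M$ be a bimodule, and let $A=R\oplus M$ be the split square-zero extension. In this subsection all modules are right modules in $\cE$, and $\Perf$ denotes the compact ones.

There is a cofiber sequence of $(A,R)$-bimodules $M\to A\to R\to\Sigma M$, in which $A$ acts on $M$ through $R$. Put $f=-\otimes_AR$. Tensoring with the last map gives an $\cE$-linear transformation
\[
 \delta_N\colon fN\longrightarrow fN\otimes_R\Sigma M
\]
whose fiber is the underlying $R$-module of $N$. Thus $(\id,f,\delta)$ is a morphism of triples from $(\cE,\Mod_A,\id)$ to $(\cE,\Mod_R,\Sigma M)$, natural in $(\cE,R,M)$. We write $\partial$ for the maps that it induces on traces. For $\cE=\Sp^G$ this gives
\[
 \partial\colon\ETHH(R\oplus M)\longrightarrow\Sigma\ETHH(R;M).
\]

For any version of $K$-theory, a tilde on its value at $R\oplus M$ denotes the cofiber of the map from its value at $R$. The target of $\partial$ vanishes when $M=0$, so $\partial\circ\tr$ factors naturally through this cofiber.

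\begin{prop}\label{prop:sqzero}
The map $\partial\circ\tr\colon\widetilde K(\Perf(R\oplus M))\to\THH(\Mod_R;\Sigma M)$, regarded as a transformation of functors of $M$, induces an equivalence on $P_1$.
\end{prop}

\begin{proof}
Put $\cN(M)=\Perf(R\oplus M)$ and $\cD(M)=\End(\Mod_R;\Sigma M)$. Define $\psi\colon\cN(M)\to\cD(M)$ by $\psi(N)=(fN,\delta_N)$. By naturality, $\partial\circ\tr$ is $\widetilde K(\psi)$ followed by the map of Theorem \ref{thm:DM}. So it suffices to show that $\widetilde K(\psi)$ is an equivalence on $P_1$.

First, $\psi$ is fully faithful; compare \cite[Section 2]{HNS}. The modules $x\otimes_RA$ with $x\in\Perf(R)$ generate $\cN(M)$ as a thick subcategory, so it is enough to consider maps out of these. The splitting $R\to A$ identifies $\psi(x\otimes_RA)$ with $(x,0)$. The map induced by $\psi$ is then the equivalence
\[
 \map_A(x\otimes_RA,N)\simeq\map_R(x,\fib\delta_N)\simeq\map_{\cD(M)}\bigl((x,0),(fN,\delta_N)\bigr).
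\]

Without connectivity assumptions $\psi$ need not be essentially surjective, but it is an equivalence for $M=0$. Apply $\cN$ and $\cD$ to the pushout square with vertices $M$, $0$, $0$, and $\Sigma M$. In the resulting square for $\cD$, the functors out of the two copies of $\cD(0)=\cN(0)$ land in the full subcategory $\cN(\Sigma M)\subset\cD(\Sigma M)$. We may therefore replace the last vertex by $\cN(\Sigma M)$. This yields a third commutative square, through which the map from the square for $\cN$ to the square for $\cD$ factors.

Applying $\widetilde K$ gives maps
\[
 \widetilde K\cN(M)\to\widetilde K\cD(M)\to\Omega\widetilde K\cN(\Sigma M)\to\Omega\widetilde K\cD(\Sigma M).
\]
The composite of the first two is the structure map in the sequence defining $P_1\widetilde K\cN$, and the composite of the last two is the structure map for $P_1\widetilde K\cD$. The same holds with $\Sigma^nM$ in place of $M$. Thus the two sequences are interleaved, and $\psi$ induces an isomorphism on the homotopy groups of their colimits.
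\end{proof}

\subsection{The equivariant Dundas--McCarthy theorem}

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group and $R$ a ring $G$-spectrum. Both maps of $G$-functors
\[
 i_!\widetilde\KK_G(R\oplus-)\longrightarrow\widetilde\bK_G(R\oplus-)\xrightarrow{\ \partial\circ\tr\ }\Sigma\ETHH(R;-)
\]
become equivalences after stabilization. Hence for every bimodule $M$ there are equivalences, natural in $(R,M)$,
\begin{align*}
 \colim_n\,S^{-V_n}\wedge\widetilde\bK_G(R\oplus\Sigma^{V_n}M)&\simeq\Sigma\ETHH(R;M),\\
 \colim_n\,\Omega^{V_n}\widetilde\KK_G(R\oplus\Sigma^{V_n}M)&\simeq i^*\Sigma\ETHH(R;M),
\end{align*}
of genuine and naive $G$-spectra respectively.
\end{thm}

\begin{proof}
Call the three functors $L_1$, $L_2$, and $L_3$, and fix $H\le G$. We have
\[
 \Phi^HL_1(M)=\widetilde K(\Perf_H(R\oplus M)).
\]
The category $\Perf_H(R\oplus M)$ is generated by the modules induced from objects $x,y\in\Perf_H(R)$, and the mapping spectra between these are $\map_R(x,y\vee(y\wedge_RM))$. Hence it commutes with filtered colimits in $M$, and so does $\Phi^HL_1$. By \eqref{eq:Kan}, the functor $\Phi^HL_2$ is built by colimits and desuspensions from the functors $\Phi^JL_1$ with $J\le H$, so it also preserves filtered colimits. So does $\Phi^HL_3$.

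By Proposition \ref{prop:stabilize}(2), it now suffices to prove that
\[
 P_1(\Phi^HL_1)(M)\to P_1(\Phi^HL_2)(M)\to P_1(\Phi^HL_3)(M)
\]
are equivalences when $M$ is an $R$-bimodule in $\Sp^H$ concentrated at $H$. All suspensions of such a bimodule are again concentrated at $H$.

The restriction of $M$ to any proper subgroup of $H$ is zero. Lemma \ref{lem:geomK}, applied to extension of scalars along $R\to R\oplus\Sigma^nM$, shows that $\Phi^HL_1(\Sigma^nM)\to\Phi^HL_2(\Sigma^nM)$ is an equivalence for all $n$. So the first map is an equivalence.

By the definition of the trace and the naturality of $\tau$, the transformation $\Phi^HL_1\to\Phi^HL_3$ factors as
\[
 \widetilde K(\Perf_H(R\oplus M))\xrightarrow{\partial\circ\tr}\THH(\Mod_R(\Sp^H);\Sigma M)\longrightarrow\Phi^H\ETHH(R;\Sigma M).
\]
The first of these is an equivalence on $P_1$ by Proposition \ref{prop:sqzero} with $\cE=\Sp^H$. The second is an equivalence on $M$ and all its suspensions by Proposition \ref{prop:geom}. This proves the first assertion.

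Since $L_3$ is stable, we obtain $PL_1\simeq PL_2\simeq L_3$. The first displayed equivalence is $PL_2\simeq L_3$. The second follows from $PL_1\simeq L_3$ and \eqref{eq:spectrify}.
\end{proof}

\begin{rem}
Nontrivial representations are needed. By Proposition \ref{prop:sqzero}, using only trivial ones gives $\Sigma\THH(\Mod_R(\Sp^G);M)$ on $G$-fixed points. For $G=C_p$ and $R=M=\bS$, one has $\THH(\Sp^{C_p})\simeq\bS\vee\Sigma^\infty(\mathcal LBC_p)_+$, where $\mathcal L$ is the free loop space \cite{HR}. Here $\pi_0$ has rank $p+1$, while $\pi_0^{C_p}\ETHH(\bS)$ has rank $2$.
\end{rem}

\begin{exmp}
Let $G=C_n$, and let $M$ be $R$ with one of its actions twisted by a generator. Then $\ETHH(R;M)$ is the twisted cyclic bar construction, which is the $C_n$-spectrum underlying twisted topological Hochschild homology; see \cite[Sections 2.3 and 4]{CGK}. So twisted $\THH$ is also a stable equivariant $K$-theory.
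\end{exmp}

\subsection{Applications}
We first show that the trace is universal.

\begin{cor}\label{cor:universal}
For every stable $G$-functor $L'$, precomposition with $\partial\circ\tr$ is an equivalence
\[
 \Map\bigl(\Sigma\ETHH(R;-),L'\bigr)\simeq\Map\bigl(\widetilde\KK_G(R\oplus-),i^*L'\bigr).
\]
The same holds for maps from $\widetilde\bK_G(R\oplus-)$ to $L'$.
\end{cor}

\begin{proof}
The assignment $c_VL=S^{-V}\wedge L(\Sigma^V-)$ is an autoequivalence of the category of reduced $G$-functors, and assembly gives a transformation $\eta\colon\id\to c_V$. The composite
\[
 \Map(L,L')\xrightarrow{c_V}\Map(c_VL,c_VL')\xrightarrow{\eta_L^*}\Map(L,c_VL')
\]
is postcomposition with the equivalence $\eta_{L'}$. So $\eta_L^*$ is an equivalence, that is, $\Map(c_VL,L')\simeq\Map(L,L')$. Passing to the limit over $V=V_n$ gives $\Map(PL,L')\simeq\Map(L,L')$. Now apply Theorem \ref{thm:main}.
\end{proof}

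For bimodules $M_1,\dots,M_n$, the $n$th cross effect of $\bK_G(R\oplus-)$ is the total cofiber of the cube
\[
 I\longmapsto\bK_G\Bigl(R\oplus\bigvee_{j\in I}M_j\Bigr),\qquad I\subset\{1,\dots,n\}.
\]
Let $D_n(M_1,\dots,M_n)$ be its stabilization in each of the $n$ variables. For the trivial group the following formula goes back to Lindenstrauss--McCarthy \cite{LM}. We obtain it by differentiating the first derivative, a method that Goodwillie used for $A$-theory \cite{Goodwillie}.

\begin{cor}\label{cor:higher}
For every $n\ge1$ there is a natural equivalence of genuine $G$-spectra
\[
 D_n(M_1,\dots,M_n)\simeq\bigvee_{\sigma\in\Sigma_{n-1}}\Sigma^n\ETHH(R;M_{\sigma(1)}\wedge_R\dots\wedge_RM_{\sigma(n-1)}\wedge_RM_n).
\]
\end{cor}

\begin{proof}
Let $N=M_1\vee\dots\vee M_{n-1}$ and $B=R\oplus N$. Then $R\oplus(N\vee M_n)=B\oplus M_n$, where $B$ acts on $M_n$ through $R$. By Theorem \ref{thm:main} for the ring $B$, taking the cofiber and stabilizing in the last variable gives
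\[
 \Sigma\ETHH(B;M_n)\simeq\ETHH\bigl(R;(R\wedge_BR)\wedge_R\Sigma M_n\bigr).
\]
Compute $R\wedge_BR$ by the bar construction relative to $R$, and grade it by giving $N$ weight one. The skeletal filtration of the weight $j$ summand has only one nonzero quotient, namely $\Sigma^jN^{\wedge_Rj}$. So the spectrum above is naturally
\[
 \bigvee_{w}\ETHH\bigl(R;\Sigma M_{w_1}\wedge_R\dots\wedge_R\Sigma M_{w_j}\wedge_R\Sigma M_n\bigr),
\]
where $w=w_1\cdots w_j$ runs over all words in the letters $1,\dots,n-1$.

Taking cofibers in the other variables discards the words that omit a letter. Suppose that the letter $l$ occurs $d\ge1$ times in $w$, and regard the corresponding summand as a functor $L$ of $M_l$. If $d=1$, then $L$ is stable by Proposition \ref{prop:stabilize}(1). If $d\ge2$, then $\Phi^HL$ is the diagonal of a functor of $d$ variables which preserves colimits in each. Its assembly map for $S^1$ is induced by the null-homotopic diagonal $S^1\to S^d$, so $P_1\Phi^HL=0$. Then $PL=0$ by Proposition \ref{prop:stabilize}(2). The surviving words are those in which each letter occurs exactly once.
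\end{proof}

\section{The $K$-theory of Malkiewich and Merling}\label{sec:MM}

In this section $G$ is finite. For a ring $G$-spectrum $A$, we write $\Perf(A)$, $K(A)$, and $\THH(A)$ for the invariants of the underlying ring spectrum. The genuine $G$-spectrum $\KMM_G(A)$ has fixed points $K(\Perf(A)^{hH})$, and its underlying Borel spectrum is $K(A)$ \cite{MM}.

We use two further properties. First, $\KMM_G$ inverts maps of ring $G$-spectra which are underlying equivalences. Second, if $G$ acts trivially on $A$, then giving modules the trivial action defines a section of the restriction map $\KMM_G(A)^G\to K(A)$.

\begin{thm}\label{thm:MM}
For a commutative algebra $k$ in $\Sp^G$, the following are equivalent.
\begin{enumerate}
\item The Tate spectrum $k^{tG}$ is zero.
\item The Dennis trace refines to a map of genuine $G$-spectra $\KMM_G(A)\to\ETHH(A)$, natural in the $k$-algebra $A$.
\item For every $k$-algebra $A$, the image of $\pi_1^G\KMM_G(A)\to K_1(A)\to\THH_1(A)$ is contained in the image of the restriction map $\pi_1^G\ETHH(A)\to\THH_1(A)$.
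\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). The ring $G$-spectrum $\widetilde EG\wedge F(EG_+,k)$ has its unit in $\pi_0k^{tG}=0$, so it is zero. The spectrum $Y=\ETHH(A)$ is a module over $\ETHH(k)$ and hence over $k$. Therefore $\widetilde EG\wedge F(EG_+,Y)=0$, and $EG_+\wedge Y\to F(EG_+,Y)$ is an equivalence. By naturality the Dennis trace is a map of Borel $G$-spectra, so we obtain the natural refinement
\[
 \KMM_G(A)\to F(EG_+,\KMM_G(A))\to F(EG_+,Y)\simeq EG_+\wedge Y\to Y.
\]
This proves (2), and clearly (2) implies (3).

Assume (3). For a based $G$-space $X$, let $\Pi(X)=S^0\vee X$ be the based monoid in which every product of two points of $X$ is the base point. Put $A_X=k\wedge\Pi(X)$, so that $\ETHH(A_X)\simeq\ETHH(k)\wedge N^{\mathrm{cyc}}\Pi(X)$. The cyclic bar construction $N^{\mathrm{cyc}}\Pi(X)$ splits according to the number of coordinates that lie in $X$, and the summand with one such coordinate is $S^1_+\wedge X$. Projecting to it, and using the augmentation $\ETHH(k)\to k$, gives a natural map
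\[
 \omega\colon\ETHH(A_X)\to k\wedge S^1_+\wedge X\to k\wedge\Sigma X.
\]

First consider the nonequivariant ring spectrum $\bS[\epsilon]=\bS\wedge\Pi(S^0)$. Let $u\in K_1(\bS[\epsilon])$ be the class of the unit $1+\epsilon$. The integer $\omega(\tr\,u)\in\pi_1\Sigma\bS$ can be computed in homology, that is, in the Hochschild complex of $\Z[\epsilon]/(\epsilon^2)$. There the trace of $u$ is, up to sign, the cycle $(1-\epsilon)\otimes(1+\epsilon)$. In the normalized complex its weight one part is $1\otimes\epsilon$, the fundamental class of $S^1$. Hence $\omega(\tr\,u)=\pm1$.

The class $u$ lifts to $\pi_1^G\KMM_G(\bS[\epsilon])$, and so gives a class in $\pi_1^G\KMM_G(A_{S^0})$. The map $A_{EG_+}\to A_{S^0}$ is an underlying equivalence, so this class comes from $\pi_1^G\KMM_G(A_{EG_+})$. By (3), the Dennis trace of its underlying class lifts to some $y\in\pi_1^G\ETHH(A_{EG_+})$. Then
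\[
 \omega(y)\in\pi_0^G(k\wedge EG_+)=\pi_0(k_{hG})
\]
has underlying class $\pm1\in\pi_0k$. Let $z\in\pi_0k^{hG}$ be its image under the norm map. Multiplication by $z$ is an underlying equivalence of the Borel spectrum $k$, so $z$ is a unit. But $z$ maps to zero in the ring $\pi_0k^{tG}$. This proves (1).
\end{proof}

The last implication uses no naturality of the refinement, so Theorem \ref{intro:MM} follows.

\begin{exmp}
Let $L/F$ be a Galois extension of number fields with group $G$, and let $k$ be the Eilenberg--Mac\,Lane spectrum of the fixed point Mackey functor of $\cO_L$. Then $\pi_0k^{tG}=\cO_F/\mathrm{Tr}_{L/F}(\cO_L)$. So the conditions of Theorem \ref{thm:MM} hold exactly when $L/F$ is tamely ramified.
\end{exmp}

\begin{exmp}\label{ex:counter}
Let $G$ be nontrivial and $k=\bS$. Then $k^{tG}\ne0$, since $\pi_0k^{tG}$ has a ring map to $\Z/|G|$. The proof above shows that the containment in (3) fails for the square-zero extension
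\[
 A=\bS\oplus\Sigma^\infty EG_+.
\]
For a cofibrant model of $A$, let $\eTHH(A)$ be the cyclic bar construction indexed on the trivial universe, as in \cite{CGK}. Change of universe gives a map $\eTHH(A)\to i^*\ETHH(A)$ which is the identity on underlying spectra. Consequently no map of naive $G$-spectra $i^*\KMM_G(A)\to\eTHH(A)$ refines the Dennis trace. Thus \cite[Theorem 1.3]{CGK} fails for this $A$. It remains true if it is read as a statement about Borel $G$-spectra.
\end{exmp}

We end by observing that the difficulty disappears if the target is formed from the same modules as the source.

\begin{prop}\label{prop:borel}
For any ring $G$-spectrum $A$, the category $\cB=\Ind(\Perf(A)^{hG})$ is $\Sp^G$-linear, and $\bK_G(\cB)^H\simeq K(\Perf(A)^{hH})$ naturally in $G/H$. The Dennis trace of $A$ refines to a map of genuine $G$-spectra $\bK_G(\cB)\to\ETHH(\cB)$.
\end{prop}

\begin{proof}
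The symmetric monoidal functors $(\Sp^H)^\omega\to\Fun(BH,\Sp^\omega)$ make $\Ind(\Perf(A)^{hH})$ into an $\Sp^H$-linear category, naturally in $G/H$. We obtain functors $\cB_H\to\Ind(\Perf(A)^{hH})$ under $\cB$, and we claim that they are equivalences.

The source is monadic over $\cB$, with monad given by smashing with the dual of $G/H_+$, because this is true for $\Sp^H$ over $\Sp^G$ \cite{BDS}. For the target, restriction from $G$ to $H$ has coinduction as a colimit-preserving right adjoint. This adjoint is conservative, since every object of $\Perf(A)^{hH}$ is a retract of the restriction of its coinduction. So the target is monadic too, and the comparison map of monads is an equivalence by the projection formula. This proves the claim. Now apply Theorems \ref{thm:trace} and \ref{thm:deloop}.
\end{proof}

\end{document}
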